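\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\usepackage{float}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Bid}{\operatorname{bid}}

\title{Full Justified Representation under Hare and Droop Quotas\\ by an Ascending Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I give a simpler proof of Ai's theorem that committees satisfying \emph{Full Justified Representation} (FJR), under the Hare or the Droop quota, can be computed deterministically with $O(kmn)$ operations. The construction is an ascending auction. Voters take turns raising integer bids, and a candidate is elected only when the bids on it add up to exactly its price. Nothing is ever overfunded, so the proof needs no charging routine, no inequality between successive offers, and no potential function. FJR follows from the exit condition of the bidding loop, and one short lemma bounds the number of winners. A single run serves both quotas, and all numbers have logarithmic length.
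\end{abstract}

\section{Introduction}\label{sec:introduction}

In an approval-based multiwinner election, $n$ voters report which of $m$ candidates they approve, and $k$ candidates must be chosen. The justified-representation axioms~\cite{aziz} ask that large groups with similar ballots be represented in proportion to their size. \emph{Full Justified Representation} (FJR) is one of the strongest. Suppose a group's share of the seats would pay for a set $T$ in which each member approves at least $\ell$ candidates. Then FJR requires some member to approve at least $\ell$ winners.

Peters, Pierczy\'nski, and Skowron~\cite{pps} introduced FJR and proved that it can always be satisfied. Casey and Elkind~\cite{droop} did the same for the more demanding Droop version. Both proofs search over coalitions, and even checking FJR is coNP-complete~\cite{klk}. Polynomial-time rules were found in 2026, independently by Frank and Peters~\cite{fp} and by Ai~\cite{ai}. Ai's result covers both quotas and uses $O(kmn)$ rational operations.

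\subsection{Results and Technical Overview}\label{subsec:overview}

This paper reproves Ai's result with a new algorithm, in a slightly stronger form.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given any approval-based multiwinner election, returns a committee of size $k$ satisfying both Hare-FJR and Droop-FJR. It uses $O(kmn)$ arithmetic operations on integers of $O(\log(mn))$ bits.
\end{theorem}

Ai's rule lowers a target $h$ from $k$ to $1$. Each voter below the target offers her balance divided by the number of winners she still lacks. The offers for a candidate may exceed its price, so a charging routine decides who keeps the change, and all offers are then recomputed. The substance of the proof is that this change is not lost to a group that needs it. Ai shows this by comparing current offers with past payments and assembling both into a table of costs. Teh~\cite{teh} and Neoh and Teh~\cite{nt} show it with a potential function and an algebraic identity.

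The idea here is to produce no change in the first place. Bids start at zero and rise, one voter at a time. A bid on a candidate cannot rise once the candidate's total has reached the price, and at an election every voter pays exactly what she has bid. In phase $h$, a voter keeps bidding while she has fewer than $h$ winners and some $h$ approved candidates look cheap at her own bids. Her bids stay in place until she has enough winners, so nothing that other voters do can make a set look cheap again.

The table that Ai constructs in the analysis thus becomes the state of the algorithm. Its row bound is the exit condition of a loop, and its column bound is the test of an if-statement. In exchange, budget feasibility is no longer automatic, and Lemma~\ref{lem:size} proves it in one paragraph. Since bids are small integers, no analysis of denominators is needed either.

Section~\ref{sec:algorithm} gives the algorithm, Section~\ref{sec:complexity} its running time, and Section~\ref{sec:proof} the guarantees. No outside result is used. Ai states the guarantees for one particular rule; Appendix~\ref{app:ai}, which Theorem~\ref{thm:main} does not need, recovers that formulation too.

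\subsection{Related work}\label{subsec:related}

\paragraph{Rules satisfying FJR.}
The closest work is~\cite{ai,fp,teh,nt}. Frank and Peters modify the Greedy Justified Candidate Rule (GJCR) of Brill and Peters~\cite{bp}. Teh develops Ai's offers into the rule Residual-Budget Greedy and proves a verifiable strengthening of FJR. Neoh and Teh extend that rule to additive utilities, including a Droop version. My comparison of proofs rests on~\cite{ai} and on~\cite{nt}, which adapts Teh's argument; I have seen only parts of~\cite{fp,teh}.

\paragraph{Core stability.}
Becker, Greger, and Peters~\cite{core} have since shown that a committee in the core, even the Droop core, exists and can be computed in polynomial time. That much stronger theorem also yields FJR. The aim here is an elementary argument with the $O(kmn)$ bound.

\paragraph{Algorithms and market-based approaches.}
Several ingredients are borrowed. The descending phases come from GJCR, and equal budgets with a common price from the Method of Equal Shares~\cite{ps}. The closing count by rows and columns is the one in~\cite{ai}, and is familiar from stable priceability~\cite{market}. Raising contributions until an item is exactly paid for is the primal--dual technique used by Jain and Vazirani~\cite{jv} for facility location. Absorbing a small bid increment by integrality is standard for auction algorithms~\cite{bertsekas}, and integrality is used similarly for the Droop quota in~\cite{core}. The contribution of this paper is the auction that combines these ingredients, and its analysis.

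\section{Preliminaries}\label{sec:preliminaries}

\begin{definition}[Election and committee]
An \emph{election} consists of voters $N=\{1,\ldots,n\}$ with $n\ge1$, an ordered set $C$ of $m$ candidates, approval sets $A_i\subseteq C$ for $i\in N$, and an integer $k$ with $1\le k\le m$. A \emph{committee} is a set of $k$ candidates. For $X\subseteq C$, write $u_i(X):=|A_i\cap X|$.
\end{definition}

\begin{definition}[Hare-FJR and Droop-FJR~\cite{pps,droop}]
Let $W$ be a committee. Call $(S,T,\ell)$ a \emph{complaint} against $W$ if $\varnothing\ne S\subseteq N$, $T\subseteq C$, $\ell\in\{1,\ldots,k\}$, and
\[
u_i(T)\ge\ell>u_i(W)\qquad\text{for every }i\in S.
\]
The committee satisfies \emph{Hare-FJR} if every complaint has $|S|<\frac nk|T|$. It satisfies \emph{Droop-FJR} if every complaint has $|S|\le\frac n{k+1}|T|$.
\end{definition}

The set $T$ in a complaint is nonempty, so Droop-FJR implies Hare-FJR.

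\section{Construction of the Algorithm}\label{sec:algorithm}

Money comes in indivisible units. Define a scale $K$, a \emph{budget} $\beta$, and a \emph{price} $\lambda$ by
\[
K:=nk+1,\qquad \beta:=(k+1)K,\qquad \lambda:=nK.
\]
Thus $\lambda/\beta=n/(k+1)$ is the Droop quota. The scale only serves to make a rounding error of $k$ units per voter harmless.

\subsection{Bids and active voters}

The state consists of a set $P$ of elected candidates and a nonnegative integer bid $p_i(c)$ for each voter $i$ and candidate $c$. Bids on unapproved candidates stay zero. Write
\[
p_i(X):=\sum_{c\in X}p_i(c),\qquad \Bid(c):=\sum_{i\in N}p_i(c).
\]
A candidate $c$ is \emph{full} if $\Bid(c)=\lambda$. The \emph{winners} of voter $i$ are the members of $A_i\cap P$, and her \emph{payment} is $p_i(P)$.

\begin{definition}[Active voter]\label{def:active}
Voter $i$ is \emph{active} in phase $h$ if $u_i(P)<h$ and some set $B\subseteq A_i$ with $|B|=h$ has $p_i(B)<\beta-k$.
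\end{definition}

\subsection{Complete algorithm}

\begin{algorithm}[H]
\caption{Ascending auction for FJR}\label{alg:main}
\begin{algorithmic}[1]
\State $P\gets\varnothing$, and $p_i(c)\gets0$ for all $i$ and $c$
\For{$h=k,k-1,\ldots,1$} \Comment{phase $h$}
  \For{$i=1,\ldots,n$} \Comment{the turn of voter $i$}
    \While{$i$ is active in phase $h$}
      \If{no candidate in $A_i\setminus P$ is full}
        \State $p_i(c)\gets p_i(c)+1$ for all $c\in A_i\setminus P$ \Comment{$i$ \emph{raises}}
      \Else
        \State add the first full candidate of $A_i\setminus P$ to $P$ \Comment{an \emph{election}}
        \State for each voter $j$ with $u_j(P)\ge h$, set $p_j(c)\gets0$ for all $c\notin P$ \Comment{$j$ \emph{retires}}
      \EndIf
    \EndWhile
  \EndFor
\EndFor
\State \Return the set $W$ consisting of $P$ and the first $k-|P|$ candidates outside $P$
\end{algorithmic}
\end{algorithm}

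\paragraph{Running example.}
Take the example of~\cite{ai}, with $n=6$, $k=4$, candidates $c_1,\ldots,c_5$, and
\[
A_1=A_2=\{c_1,c_2\},\quad A_3=A_4=\{c_1,c_3\},\quad A_5=\{c_2,c_3\},\quad A_6=\{c_4\}.
\]
Here $\lambda=150$ and $\beta-k=121$. Nobody is active before phase $2$. In that phase, voters $1$ and $2$ each raise both their bids to $61$. Voter $3$ raises to $28$, which fills $c_1$. She elects it and goes on raising her bid on $c_3$, to $93$. Voter $4$ fills $c_3$ with a bid of $57$ and elects it, whereupon voters $3$ and $4$ retire. Voter $5$ fills $c_2$ with a bid of $28$ and elects it, and voters $1$, $2$, and $5$ retire. In phase $1$, voter $6$ bids $121$ on $c_4$, which does not fill it. Padding gives $W=\{c_1,c_2,c_3,c_4\}$.

\subsection{Operational interpretation}

Three facts can be read off the pseudocode.

\begin{observation}\label{obs:basic}
The following hold throughout the run.
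\begin{enumerate}[label=\textup{(\alph*)},itemsep=0.1em]
\item Every candidate has $\Bid(c)\le\lambda$, with equality for $c\in P$.
\item Until voter $i$ retires, her bids never decrease, and every candidate in $A_i\setminus P$ carries her highest bid. So her winners are her cheapest approved candidates.
\item Once voter $i$ has retired, she is never active again and her payment never changes.
\end{enumerate}
\end{observation}

\begin{proof}
(a) Only candidates that are not full receive another unit. Only full candidates are elected, and the bids on them are never touched again.
(b) A candidate still in $A_i\setminus P$ has received every raise that $i$ has made.
(c) The inequality $u_i(P)\ge h$ persists as $P$ grows and $h$ falls, so her bids outside $P$ stay zero.
\end{proof}

\section{Complexity}\label{sec:complexity}

Lemma~\ref{lem:size} below, which does not depend on this section, shows that there are at most $k$ elections. Each takes $O(mn)$ operations, including the retirements and recomputing the totals $\Bid(c)$.

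Suppose $u_i(P)<h\le|A_i|$; otherwise $i$ is not active. By Observation~\ref{obs:basic}(b,c), a cheapest $h$-subset of $A_i$ consists of her winners and any $h-u_i(P)$ other approved candidates. Its cost $\mu$, and hence whether she is active, is found in $O(m)$ operations. Consecutive raises can be performed together in $O(m)$ operations, since their number is
\[
\min\left\{\left\lceil\frac{\beta-k-\mu}{h-u_i(P)}\right\rceil,\ \min_{c\in A_i\setminus P}\bigl(\lambda-\Bid(c)\bigr)\right\}.
\]
Each such batch is followed by an election or by the end of one of the $kn$ turns, so there are at most $k+kn$ batches. The algorithm therefore terminates after $O(kmn)$ operations. Every amount of money it handles is an integer of absolute value at most $(k+1)\lambda=O(k^2n^2)$, and so has $O(\log(mn))$ bits.

\section{Proofs of the FJR guarantees}\label{sec:proof}

\paragraph{Proof map.}
First, nobody pays her whole budget, so at most $k$ candidates are elected. Second, the voters in a complaint each bid almost a whole budget on $T$, while $T$ can hold at most $\lambda|T|$.

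\subsection{The accounting lemma}

\begin{lemma}\label{lem:size}
At every moment, $p_i(P)<\beta$ for every voter $i$, and $|P|\le k$.
\end{lemma}

\begin{proof}
A voter who has never raised pays nothing. Otherwise, let her latest raise be in phase $h$, and let $B$ be an $h$-set that made her active for it. The raise added at most $h\le k$ to $p_i(B)$, leaving $p_i(B)<\beta$. She then had fewer than $h$ winners, and since the phases descend, she retires at the latest on getting her $h$-th winner. So until she retires she has at most $|B|$ winners, and by Observation~\ref{obs:basic}(b) they are her cheapest approved candidates. Hence $p_i(P)\le p_i(B)<\beta$. From her retirement on, her payment does not change.

Summing over the voters and using Observation~\ref{obs:basic}(a) gives
\[
\lambda|P|=\sum_{i\in N}p_i(P)<n\beta=(k+1)\lambda. \qedhere
\]
\end{proof}

Since $|P|\le k\le m$, the padding step is well defined and $|W|=k$.

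\subsection{Hare-FJR and Droop-FJR guarantees}

\begin{theorem}\label{thm:fjr}
The committee $W$ returned by Algorithm~\ref{alg:main} satisfies Droop-FJR, and therefore Hare-FJR.
\end{theorem}

\begin{proof}
Let $(S,T,\ell)$ be a complaint against $W$, and let $i\in S$. She always has fewer than $\ell$ winners, so she does not retire in phases $k,\ldots,\ell$. When her turn in phase $\ell$ ends she is not active, so she bids at least $\beta-k$ on every $\ell$-subset of $A_i$. In particular $p_i(T)\ge\beta-k$, and by Observation~\ref{obs:basic}(b) this remains true for the rest of the phase. At the end of phase $\ell$, therefore,
\[
(\beta-k)|S|\le\sum_{i\in S}p_i(T)\le\sum_{c\in T}\Bid(c)\le\lambda|T|.
\]
Substituting the values of $\beta$ and $\lambda$ gives
\[
K\bigl((k+1)|S|-n|T|\bigr)\le k|S|<K.
\]
The bracket is an integer, so it is at most $0$. That is, $|S|\le\frac n{k+1}|T|$.
\end{proof}

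Together with Section~\ref{sec:complexity}, this proves Theorem~\ref{thm:main}.

\section{Conclusion \& Future Work}

An auction in which no candidate is ever overfunded gives FJR under both quotas almost by definition. The guarantee holds for every order of the voters and candidates, but the committee may depend on these orders.

Two questions remain. The first is whether the factor $k$ in the running time can be removed. The second concerns the core, where different members of a coalition have different targets. The auction uses a common target only to decide who bids and who retires, and it would be interesting to know whether individual targets can lead to an equally elementary proof of core existence.

\appendix
\section{The descending-budget rule}\label{app:ai}

Ai's rule~\cite{ai} has a price $\rho\in\{n/k,\,n/(k+1)\}$ and starts with $P=\varnothing$ and balances $r_i=1$. In phase $h=k,\ldots,1$, each voter with $u_i(P)<h\le|A_i|$ offers $r_i/(h-u_i(P))$ for every candidate in $A_i\setminus P$. While the offers for some candidate total at least $\rho$, one such candidate is bought for exactly $\rho$, nobody paying more than her offer, and the offers are recomputed. The rule stops when $|P|=k$ or phase $1$ ends, and pads $P$ to a committee $W$.

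The proof below uses Ai's table of costs. Measuring gaps from $\ell$ rather than from the current phase, as in~\cite{nt}, removes the two separate lemmas that~\cite{ai} needs for the case $|P|=k$.

\begin{proposition}
This rule satisfies Hare-FJR if $\rho=n/k$, and Droop-FJR if $\rho=n/(k+1)$.
\end{proposition}

\begin{proof}
Let $(S,T,\ell)$ be a complaint. Halt the run when phase $\ell$ ends or $|P|=k$, whichever comes first. For $i\in S$, put $d_i:=\ell-u_i(P)\ge1$ and $v_i:=r_i/d_i$. When a candidate she approves is bought, she pays some $x\le v_i$, and $v_i$ becomes $(r_i-x)/(d_i-1)\ge v_i$. So the final $v_i$ is at least each of her payments.

Let $p_i(c)$ be her payment for $c\in A_i\cap P$, the final $v_i$ for $c\in A_i\setminus P$, and $0$ otherwise. Her $\ell$ cheapest approved candidates cost $(1-r_i)+d_iv_i=1$, so $p_i(T)\ge1$.

Now consider the column sum $\sum_{i\in S}p_i(c)$. For $c\in P$ it is at most $\rho$. For $c\notin P$ it is below $\rho$ if $|P|<k$, because the $v_i$ are then offers at the end of phase $\ell$. If $|P|=k$, it is at most $\sum_{i\in N}r_i=n-k\rho$, which is $0$ for the Hare price and $\rho$ for the Droop price. Hence $|S|\le\rho|T|$, and for the Hare price the inequality is strict because $T\not\subseteq P$.
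\end{proof}

\end{document}
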